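\documentclass[12pt,reqno]{amsart}
\usepackage[scale=0.82]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title[Lattices of two-photon driven oscillators]{Nonreciprocal lattices of two-photon driven oscillators: phase transition and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lindblad equation of a $d$-dimensional lattice of oscillators with two-photon drive, one- and two-photon loss, and nearest-neighbour hopping. Lattices of this kind are expected to undergo a dissipative phase transition, but the evidence has been numerical or approximate. We prove the transition for $d\geq2$ when the hopping is nonreciprocal, however slightly, and the nonlinearity is small. Below the oscillation threshold the spectral gap is bounded away from zero uniformly in the volume. In an explicit window above the threshold, the gap closes faster than any power of the volume and the infinite lattice has at least two steady states. Both survive a small symmetry-breaking drive, so the lattice is bistable on an open set of parameters. The proofs rest on a Laplace duality between the Lindblad equation and a monotone system of Wright--Fisher diffusions.
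\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Picture photons on the sites of a lattice. A pump creates them in pairs, they leak out one at a time, and they hop to neighbouring sites. Two photons on the same site may also collide and disappear together. When the pump is stronger than the leak, the classical equations have two stable uniform solutions of opposite sign. In a single oscillator, quantum noise keeps switching between the two. A sharp transition then appears only in the limit of vanishing nonlinearity, see Zhang and Baranger \cite{ZB}.

The problem we address is whether a large lattice can remember the sign at a \emph{fixed} nonlinearity. This would be a dissipative phase transition, whose usual signature is that the spectral gap of the generator closes as the volume grows \cite{Kessler,Minganti}. Such transitions are predicted for two-photon driven lattices by mean-field theory and by simulations \cite{Savona,Rota,Verstraelen}. We know of no proof for any such lattice with local interactions in finite dimension. A related question is whether classical bistability can persist on an open set of parameters, or must shrink to a line of first-order transitions \cite{FossFeig,KW}.

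We answer both questions for lattices with nonreciprocal hopping. The method comes from the theory of branching processes. Foucart and Vidmar \cite{FV} showed that a population with pairwise collisions is in Laplace duality with a diffusion: tested on exponentials, rates that are quadratic in the population size become second derivatives. They then read the behaviour of the population off the diffusion. Two-photon loss is a pairwise collision, and coherent states are the exponentials of Fock space.

\subsection{A master equation}
Let $\TT=(\ZZ/L\ZZ)^d$ with $L\geq3$. On $\ell^2(\mathbb{N}_0)^{\otimes\TT}$, let $a_i$ be the annihilation operator at site $i$ and let $N=\sum_i a_i^\dagger a_i$. Write $\DD[c]\rho=c\rho c^\dagger-\frac12(c^\dagger c\rho+\rho c^\dagger c)$. Fix $\lambda,\gamma,\kappa,J_+,J_->0$ and $F\in(-\gamma,\gamma)$, and put $\alpha=\sqrt{\lambda/\kappa}$. The equation is $\dot\rho=\LL\rho$, where
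\begin{align}
\LL\rho={}&\sum_{i}\Big(\Big[\frac\lambda2(a_i^{\dagger2}-a_i^2)+\alpha F(a_i^\dagger-a_i),\rho\Big]+2\gamma\DD[a_i]\rho+\kappa\DD[a_i^2]\rho\Big)\nonumber\\
&+\sum_{i,e}\Big(\frac{J_+-J_-}{2}\big[a_i^\dagger a_{i+e}-a_{i+e}^\dagger a_i,\rho\big]+(J_++J_-)\DD[a_i-a_{i+e}]\rho\Big)\label{L}
\end{align}
and $e$ runs over the $d$ coordinate vectors.

The first line of \eqref{L} describes degenerate parametric oscillators with pump $\lambda$, damping $\gamma$, two-photon loss $\kappa$ and one-photon drive $\alpha F$. For $F=0$ the equation has the symmetry $a_i\mapsto-a_i$, applied at all sites together.

The second line combines coherent hopping with a loss channel shared by each pair of neighbours. This is the standard way to make transport directional, see Metelmann and Clerk \cite{MC}. It acts on amplitudes through
\[
(\JJ x)_i=\sum_e\big(J_+(x_{i+e}-x_i)+J_-(x_{i-e}-x_i)\big).
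\]
The hopping is \emph{nonreciprocal} if $J_+\neq J_-$.

\subsection{Highlights}
For $\xi\in\mathbb{R}^\TT$ let $e_\xi=\exp(\sum_i\xi_ia_i^\dagger)|0\rangle$. For $z=(x,y)$ in the cube $K=[-1,1]^\TT\times[-1,1]^\TT$ put
\[
\Lambda(z)=e^{-\alpha^2x\cdot y}\,|e_{\alpha x}\rangle\langle e_{\alpha y}|.
\]
This operator is a tensor product over sites, and each factor has trace one. It is a coherent state when $x=y$. It satisfies $\LL\Lambda(z)=\A\Lambda(z)$, where $\A$ acts on $z$ and generates the diffusion $Z=(x,y)$ given by
\begin{equation}\label{SDE}
\begin{aligned}
\dd x_i&=\big(\lambda(1-x_i^2)y_i-\gamma x_i+F+(\JJ x)_i\big)\dd t+\sqrt{\kappa(1-x_i^2)}\,\dd W_i,\\
\dd y_i&=\big(\lambda(1-y_i^2)x_i-\gamma y_i+F+(\JJ y)_i\big)\dd t+\sqrt{\kappa(1-y_i^2)}\,\dd W'_i.
\end{aligned}
\end{equation}
The $W_i,W_i'$ are independent Brownian motions. This is a two-layer stepping-stone model. It has two properties that are not visible in \eqref{L}: its state space is compact, and it preserves the coordinatewise order.

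Below threshold, the dual contracts distances in suitable coordinates. This gives a gap that is uniform in the volume (Theorem~\ref{thm:dis}). Above threshold, we show that nonreciprocity makes droplets of either sign shrink at a linear rate in the noiseless dual. The reason is a mismatch of two speeds. The hopping carries a disturbance \emph{along} a front at speed $|J_+-J_-|$, whereas the front itself advances strictly more slowly. We then compare the dual with a cellular automaton that is stable under rare errors (Theorem~\ref{thm:ord}). The plan is
\[
\text{oscillators }\LL\ \overset{\textbf{Laplace dual}}{\longleftrightarrow}\ \text{diffusions }\A\ \overset{\textbf{comparison}}{\longrightarrow}\ \text{automaton with errors}.
\]

\subsection{Literature overview}
The identity $\LL\Lambda=\A\Lambda$ is, at a formal level, the positive $P$-representation of Drummond and Gardiner \cite{DG}. Wolinsky and Carmichael \cite{WC} noticed that for one oscillator it gives a real diffusion on a square. The representation has also been used to simulate coupled oscillators \cite{TMY}. We claim no novelty for this algebra.

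Rigorous work on these equations has mostly concerned one or two modes. Convergence to the steady states is proved in \cite{ASR,RRS}, and well-posedness is studied in \cite{GMR}. Liang and Robin \cite{LR} recently bounded the switching rate of one oscillator with weak one-photon loss by a quantity exponentially small in $\alpha^2$. For many modes, Roberts and Clerk \cite{RC} found exact steady states when the interaction is global. Carde et al.\ \cite{Carde} estimate gaps by path integrals and name many-body gaps as a next step. Lindblad equations designed to sample a Gibbs state, or to run a classical automaton, inherit phase transitions from that design. Equation \eqref{L} has no such structure built in.

On the classical side, Toom \cite{Toom} proved that monotone automata which erase finite droplets are stable under noise. Bennett and Grinstein \cite{BG} observed that this yields bistability on open sets of parameters. Kazemi and Weimer \cite{KW} found the same effect, by a variational approximation, in a quantum spin model with a majority rule. We need a quantitative form of Toom's theorem on the torus. We prove it by the known multiscale method of isolated islands, for which see \cite{BrG,DRS}. Our subsolutions follow Fife and McLeod \cite{FM} and use the lattice fronts of Mallet-Paret \cite{MP}. The main new step is that linear hopping alone produces the erosion (Lemmas~\ref{lem:front} and~\ref{lem:three}).

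\subsection{Article structure}
Section~\ref{sec:main} states the results. Section~\ref{sec:dual} establishes the duality and Section~\ref{sec:dis} treats the disordered phase. Sections~\ref{sec:ode} and~\ref{sec:pca} study the noiseless lattice and the automaton. They are combined in Section~\ref{sec:ord}.

\section{Main results}\label{sec:main}

\subsection{The semigroup and its dual}
We write $e^{t\LL}$ for the minimal semigroup of \eqref{L} on the trace-class operators, and $\|\cdot\|_1$ for the trace norm. A \emph{state} is a positive operator of trace one.

\begin{theorem}[Duality]\label{thm:dual}
The semigroup preserves the trace, and
\begin{equation}\label{duality}
e^{t\LL}\Lambda(z)=\EE_z[\Lambda(Z_t)],\qquad z\in K,\ t\geq0.
\end{equation}
There is a constant $C_L$, depending on $L$ and on the parameters, such that $\tr(Ne^{t\LL}\rho)\leq C_L(1+1/t)$ for every state $\rho$ and every $t>0$. In particular $e^{t\LL}$ is compact for $t>0$.
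\end{theorem}

The spectrum of $\LL$ therefore consists of isolated eigenvalues. Define the \emph{gap}
\[
\Delta_L=-\sup\{\operatorname{Re}\zeta:\ \zeta\text{ is an eigenvalue of $\LL$ on the traceless operators}\}.
\]
By compactness, for every $g<\Delta_L$ the restriction of $e^{t\LL}$ to traceless operators has norm $O(e^{-gt})$, see \cite[Section V.3]{EN}. The implied constant depends on $L$.

\subsection{The disordered phase}

\begin{theorem}[Uniform gap]\label{thm:dis}
Let $d\geq1$. Assume that $\gamma-|F|\geq\kappa$ and that
\[
g:=\gamma-|F|-\lambda-\kappa/2>0.
\]
Then $\Delta_L\geq g$ for every $L$, and there is a unique steady state $\rho_L$. Moreover, for $B\subset\TT$, $z\in K$ and $t\geq0$,
\begin{equation}\label{local}
\big\|\tr_{\TT\setminus B}\big(e^{t\LL}\Lambda(z)-\rho_L\big)\big\|_1\leq Ce^{-gt},
\end{equation}
where $C$ depends only on $\alpha$ and $|B|$.
\end{theorem}

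\subsection{The ordered phase}
Let $\rho^\pm=\Lambda(\pm\mathbf1)$ be the product coherent states of amplitude $\pm\alpha$, and put $\langle A\rangle_t^\pm=\tr(Ae^{t\LL}\rho^\pm)$. The formal adjoint $\LL^*$ makes sense on $\ZZ^d$, where it maps polynomials in finitely many $a_i,a_i^\dagger$ to such polynomials. A \emph{steady state on $\ZZ^d$} is a consistent family $\omega$ of states on the finite subsets of $\ZZ^d$, with finite moments, such that $\omega(\LL^*A)=0$ for every such polynomial $A$.

\begin{theorem}[Order and bistability]\label{thm:ord}
Let $d\geq2$ and assume that
\begin{equation}\label{window}
0<\lambda-\gamma\leq\big(\sqrt{J_+}-\sqrt{J_-}\big)^2.
\end{equation}
There are $\kappa_0,F_0>0$, and numbers $\epsilon_L$ with $L^p\epsilon_L\to0$ for every $p$, such that the following holds whenever $\kappa\leq\kappa_0$ and $|F|\leq F_0$.
\begin{enumerate}[(i)]
\item For all large $L$, all $i\in\TT$ and all $t\geq0$,
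\[
\langle a_i\rangle_t^+-\langle a_i\rangle_t^-\geq\frac13\sqrt{\frac{\lambda-\gamma}{\kappa}}\;e^{-\epsilon_Lt}.
\]
\item For all large $L$, $\Delta_L\leq\epsilon_L$.
\item There are translation invariant steady states $\omega_\pm$ on $\ZZ^d$ with
\[
\omega_+(a_0)-\omega_-(a_0)\geq\tfrac13\sqrt{(\lambda-\gamma)/\kappa}.
\]
If $F=0$, then $\omega_+(a_0)=-\omega_-(a_0)$, so the symmetry is broken.
\end{enumerate}
\end{theorem}

If $J_+\ne J_-$, the window \eqref{window} is not empty and it starts at the classical threshold $\lambda=\gamma$. The two theorems therefore locate the transition.

\begin{corollary}[Phase transition]
Let $d\geq2$, $J_+\neq J_-$ and $F=0$. Put $\lambda_c(\kappa)=\inf\{\lambda>0:\inf_L\Delta_L=0\}$. Then $\gamma-\kappa/2\leq\lambda_c(\kappa)<\infty$ for all small $\kappa$, and $\lambda_c(\kappa)\to\gamma$ as $\kappa\to0$.
\end{corollary}

\begin{table}[ht]
\begin{tabular}{c|c|c}
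Pump ($F=0$, $\kappa$ small)&Dual diffusion&Gap of $\LL$\\ \hline
$\lambda<\gamma-\kappa/2$&contracts&at least $\gamma-\kappa/2-\lambda$\\
$\lambda$ as in \eqref{window}&erases droplets&$O(L^{-p})$ for every $p$
\end{tabular}
\vspace{2mm}
\caption{The two phases.}
\end{table}

\begin{remark}
The states $\omega_\pm$ are not mixtures of coherent states. We construct them as $\int\Lambda\,\dd\mu$, with $\int\A f\,\dd\mu=0$ for all local polynomials $f$. The second moment of the quadrature $\mathrm{i}(a_0^\dagger-a_0)$ is then $1-\alpha^2\int(x_0-y_0)^2\dd\mu$, whereas it is at least $1$ in a mixture of coherent states. Suppose that $x_0=y_0$ almost surely. Taking $f=(x_0-y_0)^2$ gives $|x_0|=1$ almost surely. Taking $f=x_0^2$ then contradicts $|F|<\gamma$.
\end{remark}

\begin{remark}
Three things are not proved here. First, the reciprocal case $J_+=J_-$ of the ordered phase remains open. There flat fronts stand still, and Toom's mechanism is absent. Second, we do not cover the Kerr nonlinearity used in \cite{Savona,Rota,Verstraelen}, for which the dual is no longer real. Third, we expect $\Delta_L$ to be exponentially small in $L$, but the proof gives only $\epsilon_L\leq\exp(-e^{c\sqrt{\log L}})$ for some $c>0$.
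\end{remark}

\section{Laplace duality: proof of Theorem~\ref{thm:dual}}\label{sec:dual}

\begin{lemma}\label{lem:sde}
Equation \eqref{SDE} has a pathwise unique $K$-valued solution from every point of $K$, and it defines a Feller process. Two solutions driven by the same Brownian motions that start in order remain in order.
\end{lemma}

\begin{proof}
The drift is Lipschitz on $K$. On each face it points inwards, and the noise of the corresponding coordinate vanishes there. Each diffusion coefficient is a $\frac12$-H\"older function of its own coordinate. Existence and pathwise uniqueness follow as in Shiga and Shimizu \cite{SS}.

Each coordinate of the drift is nondecreasing in all the other coordinates. For two solutions $Z,Z'$, the Yamada--Watanabe argument therefore gives
\[
\sum_k\EE(Z_t^k-Z_t'^k)^+\leq\sum_k(Z_0^k-Z_0'^k)^++C\int_0^t\sum_k\EE(Z_s^k-Z_s'^k)^+\dd s,
\]
where $k$ runs over the coordinates. Gronwall's lemma yields both the order and the continuity in the starting point.
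\end{proof}

We recall the construction of Davies \cite{Davies}, see also \cite[Chapter 3]{Fagnola}. Let $G$ generate a contraction semigroup on a Hilbert space. Let $c_k$ be operators defined on its domain, with $2\operatorname{Re}\langle\psi,G\psi\rangle+\sum_k\|c_k\psi\|^2=0$. Then there is a minimal positive, strongly continuous contraction semigroup on the trace class whose generator maps $|\phi\rangle\langle\psi|$ to
\[
|G\phi\rangle\langle\psi|+|\phi\rangle\langle G\psi|+\sum_k|c_k\phi\rangle\langle c_k\psi|
\]
for all $\phi,\psi$ in the domain of $G$.

For \eqref{L}, the operator $G$ is $-\frac\kappa2\sum_ia_i^{\dagger2}a_i^2$ plus a polynomial of degree two in the $a_i,a_i^\dagger$. The first part is self-adjoint on the domain of $N^2$. The second part has relative bound zero, and $G$ is dissipative. So the construction applies, and every $\Lambda(z)$ lies in the domain of $\LL$.

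\begin{lemma}\label{lem:gen}
We have $\LL\Lambda(z)=\A\Lambda(z)$ on $K$. The operators $\Lambda(z)$, with $z$ in the interior of $K$, span a dense subspace of the trace class.
\end{lemma}

\begin{proof}
The map $\Lambda$ is smooth in trace norm. Put $X=\alpha x$ and $Y=\alpha y$. Then
\[
a_i\Lambda=X_i\Lambda,\quad\Lambda a_i^\dagger=Y_i\Lambda,\quad a_i^\dagger\Lambda=(\partial_{X_i}+Y_i)\Lambda,\quad\Lambda a_i=(\partial_{Y_i}+X_i)\Lambda.
\]
Each term of \eqref{L} thus acts on $\Lambda$ as the operator listed below plus its image under $X\leftrightarrow Y$. The terms of order zero cancel.
\begin{align*}
[a_i^{\dagger2}-a_i^2,\cdot\,]&:\ \partial_{X_i}^2+2Y_i\partial_{X_i},&
\DD[a_i^2]&:\ -\tfrac12X_i^2(\partial_{X_i}^2+2Y_i\partial_{X_i}),\\
[a_i^\dagger-a_i,\cdot\,]&:\ \partial_{X_i},&
\DD[a_i]&:\ -\tfrac12X_i\partial_{X_i},\\
[a_i^\dagger a_j-a_j^\dagger a_i,\cdot\,]&:\ X_j\partial_{X_i}-X_i\partial_{X_j},&
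\DD[a_i-a_j]&:\ -\tfrac12(X_i-X_j)(\partial_{X_i}-\partial_{X_j}).
\end{align*}
Summing these and using $\lambda=\kappa\alpha^2$ gives the generator of \eqref{SDE}.

Suppose that a bounded operator $O$ satisfies $\tr(O\Lambda(z))=0$ on the interior of $K$. Then the entire function $(x,y)\mapsto\langle e_{\alpha y},Oe_{\alpha x}\rangle$ vanishes. Its Taylor coefficients are nonzero multiples of the matrix elements of $O$, so $O=0$.
\end{proof}

For a polynomial $A$ in the $a_i,a_i^\dagger$, the function $f_A(z)=\tr(A\Lambda(z))$ is a polynomial in the variables at the same sites. The same computation gives
\begin{equation}\label{symbols}
\A f_A=f_{\LL^*A}.
\end{equation}

\noindent\textbf{Proof of Theorem~\ref{thm:dual}.}
Let $u(t)=\EE_z\Lambda(Z_t)$. By It\^o's formula, $u$ is continuously differentiable and $u'(t)=\EE_z\A\Lambda(Z_t)$. Since $\LL$ is closed, Lemma~\ref{lem:gen} gives $u'=\LL u$. This proves \eqref{duality}. The trace is then preserved on a dense subspace, hence everywhere.

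Let $\psi$ be a unit vector in the span of the $e_{\alpha x}$, $x\in[-1,1]^\TT$. Such vectors are dense in the unit sphere. The state $\rho=|\psi\rangle\langle\psi|$ is a finite combination of operators $\Lambda(z)$. By \eqref{duality} and \eqref{symbols}, the function $n(t)=\tr(Ne^{t\LL}\rho)$ is differentiable, with derivative $\tr((\LL^*N)e^{t\LL}\rho)$.

Now $\LL^*N$ equals $-2\kappa\sum_i(a_i^\dagger a_i)^2$ plus a polynomial of degree two. By the Cauchy--Schwarz inequality,
\[
n'\leq C(1+n)-2\kappa L^{-d}n^2 .
\]
Hence $n(t)\leq C_L(1+1/t)$, whatever the value of $n(0)$. This bound extends to all states by convexity and lower semicontinuity.

Finally, let $P_k$ be the finite-rank projection on $\{N\leq k\}$. Every state satisfies $\|\rho-P_k\rho P_k\|_1\leq2\sqrt{\tr(N\rho)/k}$. So $e^{t\LL}$ is a norm limit of finite-rank maps. \qed

\section{Contraction below threshold: proof of Theorem~\ref{thm:dis}}\label{sec:dis}

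\begin{lemma}\label{lem:contr}
Under the assumptions of Theorem~\ref{thm:dis}, let $Z,Z'$ start in the interior of $K$ and be driven by the same Brownian motions. Then $\|Z_t-Z_t'\|_\infty\leq\pi e^{-gt}$ for all $t$, almost surely.
\end{lemma}

\begin{proof}
Let $\beta_i$ be the drift of $x_i$. Since $|x_i|-x_i^2\leq1-x_i^2$, we have $x_i\beta_i\leq-(\gamma-|F|)x_i^2+C(1-x_i^2)$. As $\gamma-|F|\geq\kappa$, this gives
\[
\A\big(-\log(1-x_i^2)\big)=\frac{2x_i\beta_i+\kappa(1+x_i^2)}{1-x_i^2}\leq\kappa+2C.
\]
The same holds for $y_i$. So the process never reaches the boundary of $K$.

Write $x_i=\sin\xi_i$ and $y_i=\sin\eta_i$, with angles in $(-\pi/2,\pi/2)$. Let $J_{ij}\geq0$, $j\neq i$, be the off-diagonal entries of $\JJ$. The noise of $\xi_i$ is $\sqrt\kappa\,\dd W_i$, and its drift is
\[
\lambda\cos\xi_i\sin\eta_i-\Big(\gamma-\frac\kappa2\Big)\tan\xi_i+\frac{F+\sum_{j\ne i}J_{ij}(\sin\xi_j-\sin\xi_i)}{\cos\xi_i}.
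\]
The equation for $\eta_i$ is symmetric. The Jacobian matrix of this drift has nonnegative off-diagonal entries. The sum of the row of $\xi_i$ is
\[
\lambda\cos(\xi_i+\eta_i)-\frac{\gamma-\kappa/2-F\sin\xi_i+\sum_{j\neq i}J_{ij}\big(1-\cos(\xi_i-\xi_j)\big)}{\cos^2\xi_i}\leq-g.
\]

The noise cancels in the difference $u$ of the two angle processes. Thus $\dot u=A(t)u$, where $A(t)$ is the average of the Jacobian over a segment. This matrix also has nonnegative off-diagonal entries and row sums at most $-g$. Hence $\|u(t)\|_\infty\leq\pi e^{-gt}$, and the sine is $1$-Lipschitz.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:dis}.}
The partial trace of $\Lambda(z)$ over $\TT\setminus B$ depends only on the coordinates in $B$. It is Lipschitz for $\|\cdot\|_\infty$, with a constant that depends only on $\alpha$ and $|B|$. By \eqref{duality} and Lemma~\ref{lem:contr},
\begin{equation}\label{pair}
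\big\|\tr_{\TT\setminus B}\,e^{t\LL}\big(\Lambda(z)-\Lambda(z')\big)\big\|_1\leq Ce^{-gt}
\end{equation}
for interior points $z,z'$, and by continuity for all $z,z'\in K$.

Let $\zeta$ be an eigenvalue of $\LL$ on the traceless operators. By compactness, there is a nonzero bounded functional $\phi$ on this space with $\phi\circ e^{t\LL}=e^{\zeta t}\phi$. The differences $\Lambda(z)-\Lambda(z')$ span a dense subspace of it, so $\phi$ does not vanish on all of them. Taking $B=\TT$ in \eqref{pair} gives $\operatorname{Re}\zeta\leq-g$. Thus $\Delta_L\geq g$.

Let $\mu$ be an invariant law of $Z$, which exists because $K$ is compact. Then $\rho_L=\int\Lambda\,\dd\mu$ is a fixed point of trace one. Since $\Delta_L>0$, every state converges to it, so it is the unique steady state. Integrating \eqref{pair} in $z'$ against $\mu$ gives \eqref{local}. \qed

\section{Study of the noiseless lattice}\label{sec:ode}

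From now on $d\geq2$ and \eqref{window} holds. After reflecting the lattice if necessary, we assume that $V:=J_+-J_->0$.

In this section the sites range over $\ZZ^d$, $|\cdot|$ is the maximum norm, and $K$ is the corresponding infinite cube. We write $z_i\geq h$ to mean that $x_i\geq h$ and $y_i\geq h$. Let $b$ be the drift in \eqref{SDE} with $F=0$. It is odd and Lipschitz, it points inwards, and each coordinate is nondecreasing in the others. So $\dot z=b(z)$ defines a flow on $K$. By Gronwall's lemma, a $K$-valued subsolution that starts below a solution stays below it. On the diagonal $x=y=u$ the equation reads
\begin{equation}\label{AC}
\dot u=\JJ u+f(u),\qquad f(u)=(\lambda-\gamma)u-\lambda u^3.
\end{equation}
The stable zeros of $f$ are $\pm m$, where $m=\sqrt{1-\gamma/\lambda}\in(0,1)$.

The drift is also Lipschitz for the norm $\|z\|=\sum_ie^{-|i|}(|x_i|+|y_i|)$. Let $z$ be a solution, and let $\tilde z$ be a continuous $K$-valued path with
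\begin{equation}\label{forced}
\tilde z(t)=\tilde z(0)+\int_0^tb(\tilde z(s))\,\dd s+R(t).
\end{equation}
Then Gronwall's lemma gives
\begin{equation}\label{gron}
\|\tilde z(t)-z(t)\|\leq e^{Ct}\Big(\|\tilde z(0)-z(0)\|+\sup_{s\leq t}\|R(s)\|\Big).
\end{equation}

\subsection{A slow front}
We use the following case of Mallet-Paret's theorem \cite[Theorem 2.1]{MP}. There are $v\in\mathbb{R}$ and a nondecreasing function $\Phi$ on $\mathbb{R}$, with $\Phi(\pm\infty)=\pm m$, such that
\begin{equation}\label{wave}
v\Phi'(s)=J_+\big(\Phi(s+1)-\Phi(s)\big)+J_-\big(\Phi(s-1)-\Phi(s)\big)+f(\Phi(s)).
\end{equation}
If $v=0$, the left side is read as zero. If $v\neq0$, then $\Phi$ is $C^1$ and $\Phi'>0$. In the latter case \eqref{wave} shows that $\Phi'$ and $\Phi''$ exist and are bounded.

\begin{lemma}\label{lem:front}
We have $0<v<V$.
\end{lemma}

\begin{proof}
Suppose that $v=0$. Put $u_k=-\Phi(k)$ for $k\in\ZZ$, and $\varrho=\sqrt{J_-/J_+}<1$. Whenever $u_k\geq0$, equation \eqref{wave} and condition \eqref{window} give
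\[
J_+u_{k+1}\geq(J_++J_--\lambda+\gamma)u_k-J_-u_{k-1}\geq2\sqrt{J_+J_-}\,u_k-J_-u_{k-1}.
\]
This says that $u_{k+1}-\varrho u_k\geq\varrho(u_k-\varrho u_{k-1})$. Since $u_k\to m$ as $k\to-\infty$, both $u_k$ and $u_k-\varrho u_{k-1}$ are positive for very negative $k$. By induction they are positive for all $k$. This contradicts $u_k\to-m$ as $k\to\infty$, so $v\neq0$.

Now $\Phi'$ is positive, bounded and integrable. The function $\Gamma(h)=\int\Phi'(s+h)\Phi'(s)\,\dd s$ is even. By the Cauchy--Schwarz inequality, $0<\Gamma(h)<\Gamma(0)$ for $h\neq0$. Multiply \eqref{wave} by $\Phi'$ and integrate. Since $\int_{-m}^mf=0$, we obtain
\[
v\,\Gamma(0)=(J_+-J_-)\int_0^1\Gamma(h)\,\dd h,
\]
which gives the claim.
\end{proof}

\subsection{Three fronts that close a droplet}

\begin{lemma}\label{lem:three}
There are nonzero linear forms $\ell_1,\ell_2,\ell_3$ on $\mathbb{R}^d$ and real numbers $v_1,v_2,v_3$ with
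\[
\ell_1+\ell_2+\ell_3=0,\qquad v_1+v_2+v_3>0,
\]
and constants $T_0,R_0$, with the following property. Let $j\in\{1,2,3\}$ and $h\in\mathbb{R}$, and let $z$ be a solution with $z(0)\geq m/2$ on $\{\ell_j\geq h\}$. Then for all $t\geq T_0$,
\[
z(t)\geq3m/4\quad\text{on }\{\ell_j\geq h-v_jt+R_0\}.
\]
\end{lemma}

\begin{proof}
Put $\tilde\Phi(s)=-\Phi(-s)$. Since $f$ is odd, both $\Phi(i_1+vt)$ and $\tilde\Phi(-i_1-vt)$ solve \eqref{AC}. The same is true with $i_2$ in place of $i_1$. Let $\Psi$ be either $\Phi$ or $\tilde\Phi$. By Taylor's formula, for $q>0$,
\begin{equation}\label{tilt}
J_+\big(\Psi(s+q)-\Psi(s)\big)+J_-\big(\Psi(s-q)-\Psi(s)\big)\geq qV\Psi'(s)-C_1q^2.
\end{equation}
There are also $c_2,C_2>0$ such that, for all small $\delta>0$,
\begin{equation}\label{lower}
f(\Psi(s)-\delta)-f(\Psi(s))\geq c_2\delta-C_2\delta\Psi'(s),\qquad s\in\mathbb{R}.
\end{equation}
For large $|s|$ this holds because $f'(\pm m)<0$. For the remaining $s$ it holds because $\Psi'$ is bounded below on compact sets.

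Take $\delta=C_1q^2/c_2$ and define
\begin{align*}
\ell_1(i)&=i_1+qi_2,&v_1&=v+qV-C_2\delta,&\Psi_1&=\Phi,\\
\ell_2(i)&=-i_1+qi_2,&v_2&=-v+qV-C_2\delta,&\Psi_2&=\tilde\Phi,\\
\ell_3(i)&=-2qi_2,&v_3&=-2q(v+C_2\delta),&\Psi_3&=\tilde\Phi(\cdot/2q).
\end{align*}
By \eqref{wave}, \eqref{tilt} and \eqref{lower}, the function
\begin{equation}\label{sub}
(t,i)\mapsto\Psi_j(\ell_j(i)+v_jt+s)-\delta
\end{equation}
is a subsolution of \eqref{AC} for each $j$ and each $s\in\mathbb{R}$. Moreover
\[
v_1+v_2+v_3=2q(V-v)-O(q^2).
\]
By Lemma~\ref{lem:front} we can fix $q$ so small that this sum is positive and $\delta\leq\min(m/8,1-m)$.

It remains to place a subsolution below $z$. The solutions of $\dot u=f(u)$ started from $-1$ and from $m/2$ converge to $-m$ and to $m$. Choose $T_0$ so that both are within $\delta/2$ of their limits at time $T_0$. By comparison, $z(T_0)\geq-m-\delta/2$ everywhere. By comparison and \eqref{gron}, also $z_i(T_0)\geq m-\delta$, provided that $z(0)\geq m/2$ on a large enough ball around $i$. This is the case on $\{\ell_j\geq h+R_1\}$ for some constant $R_1$.

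Choose $R_2$ with $\Psi_j(R_1-R_2)\leq-m+\delta/2$ for all $j$. Then $z_i(T_0)\geq\Psi_j(\ell_j(i)-h-R_2)-\delta$ for every $i$. Comparison with \eqref{sub} gives
\[
z_i(t)\geq\Psi_j\big(\ell_j(i)-h-R_2+v_j(t-T_0)\big)-\delta,\qquad t\geq T_0.
\]
The right side is at least $3m/4$ once the argument of $\Psi_j$ exceeds a constant.
\end{proof}

The next lemma is a local form of the last one that tolerates a small forcing.

\begin{lemma}\label{lem:step}
There are $T,\varepsilon>0$, an integer $r\geq1$, and reals $w_1,w_2,w_3$ with positive sum, such that the sets
\[
A_j=\{i\in\ZZ^d:|i|\leq r,\ \ell_j(i)\geq w_j\}
\]
are nonempty and the following holds. Let $\tilde z$ satisfy \eqref{forced} on $[0,T]$. Suppose that the coordinates of $R$ at the sites $|i|\leq r$ are bounded by $2\varepsilon$. If $\tilde z(0)\geq m/2$ on some $A_j$, then $\tilde z_0(T)\geq m/2$.
\end{lemma}

\begin{proof}
Choose $T\geq T_0$ so large that the numbers $w_j=v_jT-R_0$ have a positive sum. Let $z$ be the solution that starts from $\tilde z(0)$ at the sites $|i|\leq r$ and from $1$ elsewhere. Then $z(0)\geq m/2$ on $\{\ell_j\geq w_j\}$, so $z_0(T)\geq3m/4$ by Lemma~\ref{lem:three}.

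By \eqref{forced}, every coordinate of $R$ is bounded by $2+CT$. The right side of \eqref{gron} at time $T$ is therefore at most $m/4$ when $r$ is large and $\varepsilon$ is small.
\end{proof}

\section{Stability under rare errors}\label{sec:pca}

We keep $r$, $\ell_j$, $w_j$ and $A_j$ from Lemma~\ref{lem:step}, and put $w=w_1+w_2+w_3>0$. In this section time is discrete, and space-time carries the maximum distance.

Let $E\subset\{1,2,\dots\}\times\ZZ^d$ be a set of \emph{errors}. An \emph{$E$-trajectory} is a sequence of configurations $\sigma_t\in\{0,1\}^{\ZZ^d}$, defined from some time on, that obeys the following rule. If $(t+1,i')\in E$ for some $i'$ with $|i'-i|\leq r$, then $\sigma_{t+1}(i)=0$. Otherwise
\[
\sigma_{t+1}(i)=\max_{1\leq j\leq3}\ \min_{i'\in A_j}\sigma_t(i+i').
\]
The rule is monotone and has range $r$. Let $\sigma^E$ be the $E$-trajectory that equals $1$ at all times $t\leq0$. It decreases when $E$ grows.

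\begin{proposition}\label{prop:pca}
There are $p_0>0$, and numbers $\epsilon_L'$ with $L^p\epsilon'_L\to0$ for every $p$, with the following property. Let $E$ be the periodic extension of a random subset of $\{1,2,\dots\}\times\TT$ that contains each point independently, with a common probability at most $p_0$. Then for all large $L$,
\[
\PP(\sigma_k^E(0)=1)\geq\tfrac12e^{-\epsilon_L'k},\qquad k\geq0.
\]
\end{proposition}

\subsection{Isolated islands}
We say that $E$ is \emph{$(\theta,D)$-regular} if, for all $j$, all $h\in\mathbb{R}$, all $s\leq t$ and every $E$-trajectory $\sigma$ defined from time $s$ on,
\begin{equation}\label{reg}
\sigma_s\geq\sigma_s^E\text{ on }\{\ell_j\geq h\}\ \Longrightarrow\ \sigma_t\geq\sigma_t^E\text{ on }\{\ell_j\geq h-(w_j-\theta)(t-s)+D\}.
\end{equation}
The empty set is $(0,0)$-regular, because $\ell_j\geq w_j$ on $A_j$. For an arbitrary $E$, monotonicity and finite range show that the half-space in \eqref{reg} retreats by at most a constant per time step.

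\begin{lemma}\label{lem:island}
There is a constant $C\geq1$, depending only on the rule, with the following property. Let $D\geq1$ be an integer, $S\geq CD$ and $0\leq\theta\leq w/6$. Let $G$ be $(\theta,D)$-regular. Let $U$ be a union of error sets of diameter at most $D$, at mutual distances greater than $S$. Then $\sigma^{G\cup U}=\sigma^G$ at all points farther than $CD$ from $U$, and $G\cup U$ is $(\theta+CD/S,CD)$-regular.
\end{lemma}

\begin{proof}
Consider first a single one of these sets, $I$, and a point $(t_0,i_0)\in I$. The trajectories $\sigma^{G\cup I}\leq\sigma^G$ agree before time $t_0-D$. At time $t_1=t_0+D$ they agree outside the ball of radius $4rD$ around $i_0$. In particular they agree on the three half-spaces $\{\ell_j(\cdot-i_0)\geq C_1D\}$, for a suitable constant $C_1$.

From time $t_1$ on, both are $G$-trajectories. By regularity, at time $t_1+u$ they agree on the half-spaces
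\[
\{\ell_j(\cdot-i_0)\geq(C_1+1)D-(w_j-\theta)u\},\qquad j=1,2,3.
\]
The three thresholds have a nonpositive sum once $u\geq6(C_1+1)D/w$. Since $\sum_j\ell_j=0$, the half-spaces then cover $\ZZ^d$. By finite range, $I$ and the set where the two trajectories differ lie in the ball $B_I$ of radius $C_2D$ around $(t_0,i_0)$, for a constant $C_2$.

To check \eqref{reg} for $G\cup I$, split $[s,t]$ into the parts before, during and after the time span of $B_I$. In the first and last parts use the regularity of $G$. The middle part has length $O(D)$, and there we use the bound on the retreat. This shows that $G\cup I$ is $(\theta,C_3D)$-regular, for a constant $C_3$.

We turn to the whole of $U$. If $C$ is large, the balls $B_I$ are at mutual distances greater than $S/2$, and $S\geq16r$. Consider the configuration that equals $\sigma^{G\cup I}$ on each $B_I$ and $\sigma^G$ elsewhere. A single update involves at most one ball, so this configuration obeys the rule for $G\cup U$. It is therefore $\sigma^{G\cup U}$, which proves the first claim.

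Let $\tau=\lfloor S/(8r)\rfloor$ and suppose that $t-s\leq\tau$. The value $\sigma_t(i)$ is determined by the initial values and the errors in the cone
\[
\{(u,i'):s\leq u\leq t,\ |i'-i|\leq r(t-u+1)\}.
\]
This cone has diameter at most $S/2$, so it meets at most one ball $B_I$. Inside the cone, $G\cup U$ agrees with $G\cup I$, and $\sigma^{G\cup U}$ agrees with $\sigma^{G\cup I}$. If the cone meets no ball, take $I=\emptyset$. Replace $\sigma_s$ by $1$ outside the cone and apply the regularity of $G\cup I$. This gives \eqref{reg} for $G\cup U$, with parameters $(\theta,C_3D)$, whenever $t-s\leq\tau$.

For general $s\leq t$, iterate over windows of length $\tau$. The total delay is at most $C_3D(1+(t-s)/\tau)$, which proves the second claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:pca}}
Fix an integer $Q\geq\max(C,17)$ with $C/(Q-1)\leq w/6$. For $n\geq1$ put
\[
D_n=Q^{n^2},\qquad S_n=Q^{n^2+n}.
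\]
Fix $k$ and discard the errors after time $k$, which does not change $\sigma_k^E$. Set $E_0=E$. An \emph{island of rank $n$} is a nonempty subset of $E_{n-1}$, of diameter at most $D_n$, at distance greater than $S_n$ from the rest of $E_{n-1}$. Distinct islands of rank $n$ are disjoint. Let $E_n$ be what remains of $E_{n-1}$ when they are all removed.

Apply Lemma~\ref{lem:island} repeatedly. It shows that $E\setminus E_n$ is $(C\sum_{l\leq n}Q^{-l},CD_n)$-regular for each $n$. It also shows that $\sigma_k^E(0)=1$ provided that, for some $n_*$,
\begin{equation}\label{good}
E_{n_*}=\emptyset\quad\text{and}\quad\operatorname{dist}\big((k,0),E_{n-1}\big)>CD_n\ \text{ for }1\leq n\leq n_*.
\end{equation}

A \emph{$0$-tree} at a space-time point $P$ is the set $\{P\}$. An \emph{$n$-tree} at $P$ is the union of an $(n-1)$-tree at $P$ and an $(n-1)$-tree at a point $P'$ with $D_n/2<|P-P'|\leq2S_n$. If $P\in E_n$, then $E_{n-1}$ contains such a point $P'$. Otherwise the points of $E_{n-1}$ within distance $D_n/2$ of $P$ would form an island of rank $n$. By induction, $P\in E_n$ implies that $E$ contains an $n$-tree at $P$.

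An $n$-tree at $P$ lies within distance $4S_n$ of $P$. Since $D_n/2>8S_{n-1}$ for $n\geq2$, it has exactly $2^n$ points. These points are distinct modulo $L$ if $8S_n<L$. The number $\nu_n$ of $n$-trees at $P$ satisfies $\nu_n\leq\nu_{n-1}^2(5S_n)^{d+1}$. Since $\sum_n2^{-n}\log S_n<\infty$, it follows that $\nu_n\leq C_4^{2^n}$ for a constant $C_4$.

Let $n_*$ be the largest $n$ with $8S_n<L$. For $n\leq n_*$, the probability that $E$ contains an $n$-tree at a given point is at most $(C_4p_0)^{2^n}$. Choose $p_0\leq1/(2C_4)$ so small that
\[
\sum_{n\geq1}(3CD_n)^{d+1}(C_4p_0)^{2^{n-1}}\leq\tfrac12.
\]

Condition \eqref{good} holds if both of the following are true.
\begin{enumerate}[(a)]
\item For each $1\leq n\leq n_*$, the set $E$ contains no $(n-1)$-tree at a point within distance $CD_n$ of $(k,0)$.
\item The set $E$ contains no $n_*$-tree at any of the $kL^d$ points of $\{1,\dots,k\}\times\TT$.
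\end{enumerate}
Event (a) has probability at least $1/2$. Event (b) is an intersection of $kL^d$ events. All these events are decreasing in the independent errors, so Harris's inequality gives
\[
\PP(\sigma_k^E(0)=1)\geq\tfrac12\big(1-2^{-2^{n_*}}\big)^{kL^d}\geq\tfrac12e^{-\epsilon'_Lk},\qquad\epsilon_L'=2L^d\,2^{-2^{n_*}}.
\]
Since $n_*$ is of order $\sqrt{\log L}$, the numbers $\epsilon_L'$ decay faster than any power of $L$. \qed

\section{The ordered phase: proof of Theorem~\ref{thm:ord}}\label{sec:ord}

Let $T$ and $\varepsilon$ be as in Lemma~\ref{lem:step}. They do not depend on $\kappa$, $F$ or $L$. Put $F_0=\min(\varepsilon/T,\gamma/2)$. Choose $\kappa_0$ so that
\[
p_\kappa:=8e^{-\varepsilon^2/(2\kappa T)}\leq p_0\qquad\text{for }\kappa\leq\kappa_0.
\]
Let $Z^\pm=(x^\pm,y^\pm)$ solve \eqref{SDE} from $\pm\mathbf1$ with the same Brownian motions. Then $Z^+\geq Z^-$ by Lemma~\ref{lem:sde}.

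For $k\geq1$ and $i\in\TT$, consider the martingale parts of $x_i^\pm$ and $y_i^\pm$ on $[(k-1)T,kT]$, each started from zero at time $(k-1)T$. We call $(k,i)$ \emph{noisy} if one of these four martingales reaches $\varepsilon$ in absolute value.

\begin{lemma}\label{lem:iid}
On an extension of the probability space, the noisy points are contained in a random set $E$ that contains each point independently with probability $p_\kappa$.
\end{lemma}

\begin{proof}
Each of the four martingales $M$ satisfies $\langle M\rangle\leq\kappa T$. Put $c=\varepsilon/(\kappa T)$. On $[(k-1)T,kT]$, define
\[
H_{k,i}=\frac{p_\kappa}8\sum_M\sum_\pm\exp\Big(\pm cM-\frac{c^2}2\langle M\rangle\Big),
\]
stopped when it reaches $1$. This is a continuous $[0,1]$-valued martingale started from $p_\kappa$. If $(k,i)$ is noisy, then $H_{k,i}(kT)=1$, because $c\varepsilon-c^2\kappa T/2=\log(8/p_\kappa)$.

For fixed $k$, the martingales at different sites are driven by different Brownian motions. They are orthogonal, so their products are martingales. Conditioning successively in $k$ gives $\EE\prod_{(k,i)\in B}H_{k,i}(kT)=p_\kappa^{|B|}$ for every finite set $B$.

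Take independent uniform variables $U_{k,i}$ on $[0,1]$, and let $E=\{(k,i):U_{k,i}\leq H_{k,i}(kT)\}$. Then $E$ contains the noisy points. Also $\PP(B\subset E)=p_\kappa^{|B|}$ for every finite $B$, which determines the law of $E$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:ord}.}
(i) Extend $Z^\pm$ and $E$ periodically to $\ZZ^d$. Since $b$ is odd, both $Z^+$ and $-Z^-$ satisfy \eqref{forced} on each interval $[(k-1)T,kT]$. Up to a sign, each coordinate of $R$ is a martingale part plus $F$ times the elapsed time. If $(k,i)\notin E$, the coordinates of $R$ at site $i$ are therefore bounded by $2\varepsilon$. By Lemma~\ref{lem:step} and induction on $k$,
\[
\sigma_k^E(i)=1\quad\Longrightarrow\quad Z_i^+(kT)\geq m/2\ \text{ and }\ -Z_i^-(kT)\geq m/2.
\]

Put $\chi(t)=\EE[x_0^+(t)-x_0^-(t)]$. The variable inside the expectation is nonnegative, so Proposition~\ref{prop:pca} gives
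\[
\chi(kT)\geq m\,\PP(\sigma_k^E(0)=1)\geq\tfrac m2e^{-\epsilon_L'k}.
\]
The processes $Z^\pm$ start at the top and the bottom of $K$. By the Markov property and monotonicity, $\chi$ is nonincreasing. Put $\epsilon_L=\epsilon_L'/T$. Then $\chi(t)\geq\frac m3e^{-\epsilon_Lt}$ for all $t\geq0$, once $L$ is large.

Finally, $\tr(a_i\Lambda(z))=\alpha x_i$. By \eqref{duality} and translation invariance, $\langle a_i\rangle_t^+-\langle a_i\rangle_t^-=\alpha\chi(t)$. Since $\alpha m=\sqrt{(\lambda-\gamma)/\kappa}$, this proves (i).

(ii) By Theorem~\ref{thm:dual}, $|\tr(a_0e^{\LL}\rho)|\leq\sqrt{2C_L}$ for every state $\rho$. Splitting into positive and negative parts, we get $|\tr(a_0e^{\LL}\rho)|\leq\sqrt{2C_L}\,\|\rho\|_1$ for every self-adjoint trace-class $\rho$. For any $g<\Delta_L$ it follows that
\[
\alpha\chi(t+1)\leq\sqrt{2C_L}\,\big\|e^{t\LL}(\rho^+-\rho^-)\big\|_1=O(e^{-gt})\qquad(t\to\infty).
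\]
The bound in (i) holds for all $t$, so $g\leq\epsilon_L$. Hence $\Delta_L\leq\epsilon_L$.

(iii) Let $\mu_L^\pm$ be the law of the periodic extension of $Z^\pm(t)$, averaged over $t\in[0,L]$. The infinite cube is compact. Along a subsequence, $\mu_L^\pm$ therefore converge weakly to translation invariant laws $\mu^\pm$. For a polynomial $f$ in finitely many coordinates and for large $L$, It\^o's formula gives $|\int\A f\,\dd\mu_L^\pm|\leq2\|f\|_\infty/L$. Hence $\int\A f\,\dd\mu^\pm=0$.

For a finite set $B\subset\ZZ^d$, let $\Lambda_B$ be the product of the factors of $\Lambda$ at the sites of $B$. Define $\omega_\pm$ on $B$ as $\int\Lambda_B\,\dd\mu^\pm$. By \eqref{duality}, this is a trace-norm limit of time averages of reduced states, so it is a state. These states are consistent and have finite moments. By \eqref{symbols},
\[
\omega_\pm(\LL^*A)=\int\A f_A\,\dd\mu^\pm=0
\]
for every local polynomial $A$. So $\omega_\pm$ are steady states on $\ZZ^d$.

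Since $L\epsilon_L\to0$, part (i) gives $\omega_+(a_0)-\omega_-(a_0)\geq\alpha m/3$. If $F=0$, then $Z^-$ has the same law as $-Z^+$, so $\omega_-(a_0)=-\omega_+(a_0)$. \qed

\begin{thebibliography}{99}
\bibitem{ASR} R. Azouit, A. Sarlette and P. Rouchon, Well-posedness and convergence of the Lindblad master equation for a quantum harmonic oscillator with multi-photon drive and damping, \emph{ESAIM Control Optim. Calc. Var.} 22 (2016), 1353--1369.
\bibitem{BG} C. H. Bennett and G. Grinstein, Role of irreversibility in stabilizing complex and nonergodic behavior in locally interacting discrete systems, \emph{Phys. Rev. Lett.} 55 (1985), 657--660.
\bibitem{BrG} M. Bramson and L. Gray, A useful renormalization argument, in \emph{Random Walks, Brownian Motion, and Interacting Particle Systems}, Birkh\"auser, 1991, 113--152.
\bibitem{Carde} L. Carde, R. Gautier, N. Didier, A. Petrescu, J. Cohen and A. McDonald, Non-perturbative switching rates in bistable open quantum systems: from driven Kerr oscillators to dissipative cat qubits, arXiv:2507.18714.
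\bibitem{Davies} E. B. Davies, Quantum dynamical semigroups and the neutron diffusion equation, \emph{Rep. Math. Phys.} 11 (1977), 169--188.
\bibitem{DG} P. D. Drummond and C. W. Gardiner, Generalised $P$-representations in quantum optics, \emph{J. Phys. A} 13 (1980), 2353--2368.
\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen, Fixed-point tile sets and their applications, \emph{J. Comput. System Sci.} 78 (2012), 731--764.
\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.
\bibitem{Fagnola} F. Fagnola, Quantum Markov semigroups and quantum flows, \emph{Proyecciones} 18 (1999), no. 3.
\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Rational Mech. Anal.} 65 (1977), 335--361.
\bibitem{FossFeig} M. Foss-Feig et al., Emergent equilibrium in many-body optical bistability, \emph{Phys. Rev. A} 95 (2017), 043826.
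\bibitem{FV} C. Foucart and M. Vidmar, Continuous-state branching processes with collisions: first passage times and duality, \emph{Stochastic Process. Appl.} 167 (2024), 104230.
\bibitem{GMR} P. Gondolf, T. M\"obus and C. Rouz\'e, Energy preserving evolutions over bosonic systems, \emph{Quantum} 8 (2024), 1551.
\bibitem{KW} J. Kazemi and H. Weimer, Genuine bistability in open quantum many-body systems, arXiv:2111.05352.
\bibitem{Kessler} E. M. Kessler et al., Dissipative phase transition in a central spin system, \emph{Phys. Rev. A} 86 (2012), 012116.
\bibitem{LR} R. Liang and R. Robin, Exponential suppression of bit-flip errors in dissipative cat qubits, arXiv:2611.01296.
\bibitem{MP} J. Mallet-Paret, The global structure of traveling waves in spatially discrete dynamical systems, \emph{J. Dynam. Differential Equations} 11 (1999), 49--127.
\bibitem{MC} A. Metelmann and A. A. Clerk, Nonreciprocal photon transmission and amplification via reservoir engineering, \emph{Phys. Rev. X} 5 (2015), 021025.
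\bibitem{Minganti} F. Minganti, A. Biella, N. Bartolo and C. Ciuti, Spectral theory of Liouvillians for dissipative phase transitions, \emph{Phys. Rev. A} 98 (2018), 042118.
\bibitem{RC} D. Roberts and A. A. Clerk, Competition between two-photon driving, dissipation, and interactions in bosonic lattice models: an exact solution, \emph{Phys. Rev. Lett.} 130 (2023), 063601.
\bibitem{RRS} R. Robin, P. Rouchon and L.-A. Sellem, Convergence of bipartite open quantum systems stabilized by reservoir engineering, arXiv:2311.10037.
\bibitem{Rota} R. Rota, F. Minganti, C. Ciuti and V. Savona, Quantum critical regime in a quadratically driven nonlinear photonic lattice, \emph{Phys. Rev. Lett.} 122 (2019), 110405.
\bibitem{Savona} V. Savona, Spontaneous symmetry breaking in a quadratically driven nonlinear photonic lattice, \emph{Phys. Rev. A} 96 (2017), 033826.
\bibitem{SS} T. Shiga and A. Shimizu, Infinite dimensional stochastic differential equations and their applications, \emph{J. Math. Kyoto Univ.} 20 (1980), 395--416.
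\bibitem{TMY} K. Takata, A. Marandi and Y. Yamamoto, Quantum correlation in degenerate optical parametric oscillators with mutual injections, \emph{Phys. Rev. A} 92 (2015), 043821.
\bibitem{Toom} A. L. Toom, Stable and attractive trajectories in multicomponent systems, in \emph{Multicomponent Random Systems}, Dekker, 1980, 549--575.
\bibitem{Verstraelen} W. Verstraelen, R. Rota, V. Savona and M. Wouters, Gaussian trajectory approach to dissipative phase transitions: the case of quadratically driven photonic lattices, \emph{Phys. Rev. Research} 2 (2020), 022037.
\bibitem{WC} M. Wolinsky and H. J. Carmichael, Quantum noise in the parametric oscillator: from squeezed states to coherent-state superpositions, \emph{Phys. Rev. Lett.} 60 (1988), 1836--1839.
\bibitem{ZB} X. H. H. Zhang and H. U. Baranger, Driven-dissipative phase transition in a Kerr oscillator: from semiclassical $\mathcal{PT}$ symmetry to quantum fluctuations, arXiv:2007.01422.
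\end{thebibliography}

\end{document}
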